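# Compress-and-forward one codeword at a time, and a counterexample to the Ahlswede–Han conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Xie showed that, with one source, the optimal noisy network coding rate $R^*$ can be reached by decoding all relay compressions jointly and backward, and then the message. We improve both the decoder and the rate.

First, in every network with one destination and any number of sources, the whole noisy network coding region is achieved by decoding forward, one codeword at a time. It suffices to stagger the block boundaries of the original Cover–El Gamal scheme.

Second, compress-and-forward with successive decoding can exceed $R^*$ by an arbitrarily large factor, even when a single relay observes only a binary state independent of the message. This disproves the Ahlswede–Han conjecture of 1983.

## 1. Setting and previous results

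Alphabets are finite and logarithms are natural. A network has nodes $[N]=\{1,\dots,N\}$, one destination with output $Y$, and a memoryless channel $W(y,y_1,\dots,y_N|x_1,\dots,x_N)$. Each node may send a message, relay, or do both. A *test distribution* is
$$P=p(q)\prod_i p(x_i|q)\,p(\hat y_i|x_i,y_i,q).$$
In Sections 1–5, conditioning on the time-sharing variable $Q$ is implicit unless displayed. For a vector $v$, write $v(\mathcal S)=\sum_{i\in\mathcal S}v_i$. Put
$$F(\mathcal S)=I(X_{\mathcal S};\hat Y_{\mathcal S^c},Y|X_{\mathcal S^c})-I(Y_{\mathcal S};\hat Y_{\mathcal S}|X_{[N]},\hat Y_{\mathcal S^c},Y).$$
Noisy network coding [2] achieves every rate vector $R\ge0$ such that
$$R(\mathcal S)<F(\mathcal S)\quad\text{whenever }R(\mathcal S)>0.\tag{1}$$

**The Wu–Xie theorem.** Consider one source, with input $X$ and no observation, and relays $\mathcal N=\{1,\dots,n\}$. With complements taken in $\mathcal N$, define
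$$J(\mathcal S)=I(X_{\mathcal S};\hat Y_{\mathcal S^c},Y|X_{\mathcal S^c})-I(Y_{\mathcal S};\hat Y_{\mathcal S}|X_{\mathcal N},\hat Y_{\mathcal S^c},Y),$$
$$R_{\rm S}(P)=I(X;\hat Y_{\mathcal N},Y|X_{\mathcal N}),\qquad R_{\rm J}(P)=R_{\rm S}(P)+\min_{\mathcal S\subseteq\mathcal N}J(\mathcal S).$$
Here $R_{\rm J}$ is the noisy network coding rate. The main theorem of [3] states that
$$R^*:=\sup_P R_{\rm J}(P)=\sup\{R_{\rm S}(P):J(\mathcal S)\ge0\text{ for all }\mathcal S\},\tag{2}$$
and that every maximizer of $R_{\rm J}$ satisfies $J\ge0$. Their successive decoder waits for all blocks, decodes the $n$ compressions jointly, and then decodes the message.

**The best known decoders.** For general networks, the region (1) is achieved by backward decoding and by sliding-window decoding with whole-block offsets. See Yassaee–Aref [4], Hou–Kramer [5] and, for one source, Ponniah [6]. These decoders search jointly over the indices of several nodes.

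Decoding one codeword at a time is known to suffice for two-hop networks with noiseless relay links. Zhou, Xu, Yu and Chen [7] proved this for the sum rate, and for the region under a sum constraint on the links. Ghaddar and Wang [8] proved it for the whole region, using time sharing or rate splitting.

**Optimality of the rate.** Wu and Xie close by noting that the optimality of the compression method of [1] is open even for one relay. The natural test case is a relay with nothing to decode. It observes only the i.i.d. state $S$ of a channel $W(y|x,s)$, and has a link of rate $r$ to the destination. Ahlswede and Han [9, Section V] conjectured that the capacity is then the compress-and-forward rate
$$R_{\rm AH}=\sup\{I(X;Y|U,Q):I(S;U|Y,Q)\le r\},\tag{3}$$
where the supremum is over $p(q)p(x|q)p(u|s,q)$. Their formula has no $Q$; allowing it only increases the value.

The conjecture was proved when $S$ is a function of $(X,Y)$ [10] and for modulo-sum channels [11]. An upper bound appears in [12]. To my knowledge the general case has remained open.

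## 2. New results

### The staggered scheme

Measure time in blocks of $T$ channel uses. Choose a set $D$ of *active* nodes and a real offset $s_i\in[0,2N]$ for each of them. Block $b\in\mathbb Z$ of node $i$ is the interval $[s_i+b-1,s_i+b)$.

- In block $b$, node $i$ sends one codeword. It carries the node's new message, if any, and the Wyner–Ziv index of its compression of block $b-1$.
- The destination works in rounds, in increasing order of $b$. In round $b$ it visits the active nodes in a fixed order. For node $i$, it decodes the codeword of block $b$ and then the compression of block $b-1$.
- Each decoding step uses $Y$ and the previously decoded sequences on that one block. Everything else is treated as noise.
- Inactive nodes send fixed sequences, which are also treated as noise.

Thus each node uses one point-to-point channel code and one Wyner–Ziv code per block.

**Theorem 1.** For every network, every $P$, and every $R$ satisfying (1), some staggered scheme achieves $R$. Precisely, for each fixed $K$, every node $i$ delivers $K$ messages of $TR_i$ nats within $K+2N$ blocks, with error probability tending to zero as $T\to\infty$. Each message is decoded at most $2N$ blocks after its codeword ends.

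With one source, the compressions can also be decoded before the message.

**Theorem 2.** Consider the Wu–Xie model.

(a) Let $P$ be any test distribution and let $0\le R<R_{\rm J}(P)$. After each $\hat Y_i$ is passed through a suitable independent erasure channel, a staggered scheme achieves $R$ in which no relay codeword or compression is decoded with the help of a source codeword.

(b) A maximizer of $R_{\rm J}$ need not satisfy $J\ge0$, contrary to the assertion in [3]. The assertion does hold if all transition probabilities of $W$ are positive.

### Exceeding $R^*$

Let $R^{(k)}$ be $1/k$ times the value (2) for the $k$-fold extension of the channel. Product distributions give $R^{(k)}\ge R^{(1)}=R^*$. By Theorem 2, rates below $R^{(k)}$ are achievable with successive decoding.

Consider a source with input $x\in\{\pm1\}$ and the channel
$$W_\epsilon(y,s|x)=W_0(y,s)\bigl(1+\epsilon x\psi(y,s)\bigr),\qquad s=(y_1,\dots,y_n).\tag{4}$$
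Here $W_0$ is a positive distribution with expectation $\mathbb E_0$. We assume $\mathbb E_0\psi=0$ and $\epsilon M<1$, where $M=\max|\psi|$. Relay $i$ observes $Y_i$ and has its own independent memoryless link of capacity $r_i>0$ to the destination. Put $r=\sum_i r_i$.

Let $h$ be the orthogonal projection of $\psi$, in $L^2(W_0)$, onto the *additive* functions $h_0(y)+\sum_i h_i(y_i)$. Define
$$\sigma_0^2=\mathbb E_0\bigl[\mathbb E_0[\psi|Y]^2\bigr],\qquad \sigma_1^2=\mathbb E_0h^2.$$
Always $\sigma_1\ge\sigma_0$. If some relay has at least two output letters, the inequality is strict for all $\psi$ outside a proper linear subspace.

**Theorem 3.** For the channel (4), the following hold.

(a) For fixed $k$, as $\epsilon\to0$,
$$R^{(k)}\le\frac{\epsilon^2}{2}\bigl(\sigma_0^2+2M^2kr\bigr)+O(\epsilon^3).$$

(b) If $(|\mathcal Y_i|-1)\ln(m+1)\le mr_i$ for all $i$, then
$$R^{(m)}\ge\frac{\epsilon^2}{2}\cdot\frac{\sigma_1^2}{1+m\epsilon^2\sigma_1^2}.$$

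(c) If $\psi$ is additive, the capacity satisfies $2C/\epsilon^2\to\sigma_1^2$ as $\epsilon\to0$.

So whenever $\sigma_1>\sigma_0$, the rate $R^*$ is strictly suboptimal for small $r$ and then sufficiently small $\epsilon$.

**Theorem 4 (the Ahlswede–Han conjecture is false).** Let $X,S,Y\in\{\pm1\}$, let $S$ be uniform, and let
$$W(y|x,s)=\tfrac12\bigl(1+y(as+\epsilon x)\bigr),\qquad a,\epsilon>0,\quad a+\epsilon<1.\tag{5}$$

(a) For $a=1/2$, $\epsilon=10^{-3}$ and $r=0.007$,
$$R^*\le R_{\rm AH}\le1.011\,\frac{\epsilon^2}{2},\qquad C\ge1.33\,\frac{\epsilon^2}{2}.$$

(b) For every $k$ and $\kappa>0$, there are $a,\epsilon,r$ such that
$$C>\kappa\max\{R_{\rm AH},R^{(1)},\dots,R^{(k)}\}.$$

## 3. Choosing the offsets

Splitting or staggering blocks to permit single-user decoding is a known idea for single-hop channels [13, 14]. In a relay network there is an additional circularity. The rate a node can deliver and the rate its compression needs both depend on which other compressions have been recovered. We balance all these rates by a fixed-point argument.

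For $B\subseteq A\subseteq[N]$, put $Z(A,B)=(X_A,\hat Y_B,Y)$ and
$$\phi(A,B)=\sum_{j\in A}H(X_j)+\sum_{j\in B}H(\hat Y_j|X_j,Y_j)-H(X_A,\hat Y_B|Y).$$
Write $\phi(A)=\phi(A,A)$. The inputs are independent, and $\hat Y_i$ is independent of all other variables given $(X_i,Y_i)$. The chain rule therefore gives
$$\begin{aligned}
\phi(A\cup\{i\},B)-\phi(A,B)&=I(X_i;Z(A,B)) &&(i\notin A),\\
\phi(A,B\cup\{i\})-\phi(A,B)&=-I(Y_i;\hat Y_i|Z(A,B)) &&(i\in A\setminus B),
\end{aligned}\tag{6}$$
and
$$F(\mathcal S)=\phi([N])-\phi(\mathcal S^c).\tag{7}$$
For $\mathcal S\subseteq D$, define $F_D(\mathcal S)=\phi(D)-\phi(D\setminus\mathcal S)$.

Number the active nodes $1,\dots,d$ in decoding order, and for now let time range over all of $\mathbb R$. After the first $i$ nodes have been visited in round 1, the inputs and compressions known at time $\tau$ are indexed by
$$A^i(\tau)=\{j\in D:\tau<s_j+\mathbf 1_{j\le i}\},\qquad B^i(\tau)=A^i(\tau+1).$$
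Let $Z^i(\tau)$ and $\phi^i(\tau)$ be the values of $Z$ and $\phi$ at this pair. Every other round is a translate of round 1. Define
$$g_i(s)=\int_{s_i}^{s_i+1}I(X_i;Z^{i-1}(\tau))\,d\tau,\qquad
c_i(s)=\int_{s_i-1}^{s_i}I(Y_i;\hat Y_i|Z^{i-1}(\tau))\,d\tau.$$
These are the rate node $i$ can deliver and the rate its compression needs. By (6), its surplus is
$$z_i(s):=g_i(s)-c_i(s)=\int_{\mathbb R}\bigl[\phi^i(\tau)-\phi^{i-1}(\tau)\bigr]\,d\tau.\tag{8}$$
Moving an offset by $\eta$ changes this bounded integrand on a set of measure $O(|\eta|)$. Hence $z$ is continuous. It is also unchanged by a common shift of all offsets.

**Lemma 5.** Let $\mathcal S\subseteq D$. If $s_j\ge s_i+2$ for all $i\in\mathcal S$ and $j\in D\setminus\mathcal S$, then $\sum_{i\in\mathcal S}z_i(s)=F_D(\mathcal S)$.

*Proof.* Put $E=D\setminus\mathcal S$ and
$$\gamma^i(\tau)=\phi\bigl(A^i(\tau)\cup E,\,B^i(\tau)\cup E\bigr).$$
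For $i\in\mathcal S$, visiting node $i$ changes the known sets only on $[s_i-1,s_i+1)$. On that interval $E\subseteq B^0(\tau)$, by the hypothesis. Thus $\gamma^i-\gamma^{i-1}=\phi^i-\phi^{i-1}$ everywhere. For $i\in E$, we have $\gamma^i=\gamma^{i-1}$.

Sum (8) over $\mathcal S$ and use $\gamma^d(\tau)=\gamma^0(\tau-1)$. Since $\gamma^0$ is a step function with finitely many jumps,
$$\sum_{i\in\mathcal S}z_i=\int_{\mathbb R}[\gamma^0(\tau-1)-\gamma^0(\tau)]\,d\tau
=\gamma^0(-\infty)-\gamma^0(+\infty)=\phi(D)-\phi(E).\qquad\blacksquare$$

**Lemma 6.** If $\rho(\mathcal S)\le F_D(\mathcal S)$ for all $\mathcal S\subseteq D$, then some $s\in[0,2d]^d$ satisfies $z_i(s)\ge\rho_i$ for all $i$.

*Proof.* By Brouwer's theorem, the continuous map
$$s_i\longmapsto\min\{2d,\max\{0,\,s_i+z_i(s)-\rho_i\}\},\qquad i\in D,$$
has a fixed point $s$ in the cube. At this point, $z_i<\rho_i$ forces $s_i=0$, and $z_i>\rho_i$ forces $s_i=2d$.

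Suppose $z_l<\rho_l$ for some $l$, so that $s_l=0$. Sort the offsets in increasing order. Let $\mathcal S$ consist of the nodes before the first gap of length at least 2, or let $\mathcal S=D$ if there is no such gap.

Then $l\in\mathcal S$. Every $i\in\mathcal S$ has $s_i\le2(d-1)$, and hence $z_i\le\rho_i$. Therefore $\sum_{i\in\mathcal S}z_i<\rho(\mathcal S)\le F_D(\mathcal S)$, contradicting Lemma 5. $\blacksquare$

## 4. The code, and proof of Theorem 1

Call an active node *idle* if $R_i=0$ and $\hat Y_i$ is constant. An idle node sends a sequence known to the destination, so its decoding steps are trivial.

**Lemma 7.** Let $s\in[0,2N]^D$. Suppose inactive nodes have rate zero, and each active node is idle or satisfies $z_i(s)>R_i$. Then the staggered scheme achieves $R$ in the sense of Theorem 1.

*Proof.* We use the finite form of the Poisson matching lemma of Li and Anantharam [15]; see [16] for its use in networks. Let $(e_v)$ be an array of independent unit exponentials indexed by a finite set. For a distribution $\mu$ on that set, put $V_\mu=\arg\min_v e_v/\mu(v)$. Then $V_\mu\sim\mu$, and
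$$\Pr(V_\nu\ne v\mid V_\mu=v)\le\mu(v)/\nu(v).\tag{9}$$
Indeed, when $\mu(v),\nu(v)>0$, integrating over $e_v$ gives
$$\Pr(V_\mu=V_\nu=v)=\Bigl(\sum_w\max\Bigl\{\frac{\mu(w)}{\mu(v)},\frac{\nu(w)}{\nu(v)}\Bigr\}\Bigr)^{-1}\ge\Bigl(\frac1{\mu(v)}+\frac1{\nu(v)}\Bigr)^{-1},$$
which implies (9).

*Start and end.* Round the offsets to multiples of $1/T$. This changes $g_i$ and $c_i$ by $o(1)$. Transmit during $[0,K+2N)$, and intersect all blocks with this interval.

Messages are placed in blocks $1,\dots,K$, all of which have full length. The decoder runs the rounds $b\le K$. Round $b$ needs outputs only up to time $b+\max_j s_j$, which gives the stated delay.

Draw an i.i.d. sequence $Q_t$ as part of the code. In shortened blocks, in blocks $b>K$, and at idle or inactive nodes, send *pilots*. These are sequences drawn from $\prod_t p(x_{i,t}|q_t)$ as part of the code. A shortened block with $b\le K$ has an empty predecessor, so no needed index is lost. Missing messages or indices in other blocks are replaced by a constant.

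*Encoders and decoders.* For each non-idle active node, choose $\beta_i$ with
$$c_i<\beta_i<g_i-R_i.$$
Let $\mathcal L_i$ be an index set of size $\lceil e^{T\beta_i}\rceil$. Let $\mathcal W_i$ be the set of (message, index) pairs, of size $\lceil e^{TR_i}\rceil|\mathcal L_i|$.

Use a fresh exponential array for every codeword and every compression. The encoder selects $V_\mu$ and the decoder selects $V_\nu$, as in the table. Products run over the block, and $Z_t$ is the side information that the schedule provides at channel use $t$. All conditional distributions are those induced by $P$ and $W$.

| Step | Array indexed by | Encoder's $\mu$ | Decoder's $\nu$ |
|---|---|---|---|
| Codeword for $w\in\mathcal W_i$ | (input sequence, element of $\mathcal W_i$) | $\prod_t p(x_{i,t})\times\delta_w$ | $\prod_t p(x_{i,t}\mid Z_t)\times\mathrm{Unif}(\mathcal W_i)$ |
| Compression | (compression sequence, element of $\mathcal L_i$) | $\prod_t p(\hat y_{i,t}\mid x_{i,t},y_{i,t})\times\mathrm{Unif}(\mathcal L_i)$ | $\prod_t p(\hat y_{i,t}\mid Z_t)\times\delta_\ell$ |

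Here $\ell$ is the index just decoded from the node's next codeword.

*The joint law.* List the random draws chronologically. Each array is fresh when its encoder uses it. So, given the past, a codeword has law $\prod_t p(x_{i,t})$ whatever it carries. A compression has law $\prod_t p(\hat y_{i,t}|x_{i,t},y_{i,t})$, with an independent uniform index.

Multiply these kernels and the channel kernels, and sum over messages and indices. This shows that the inputs, outputs and compressions are *exactly* i.i.d. over time, with the single-letter law given by $P$ and $W$.

*Errors.* At the first wrong step, all earlier decisions are correct. It therefore suffices to bound the failure probability of each step when it is given the true side information and the true index.

Condition on all randomness other than that step's array, including the channel noise. By causality, $\mu$ is then fixed. The rest of the transmission depends on the array only through $V_\mu$, so $\nu$ is determined by the value of $V_\mu$. Applying (9) to each value bounds the failure probability by
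$$\mathbb E\min\{1,\mu(V_\mu)/\nu(V_\mu)\}.$$

A block splits into boundedly many intervals on which $Z_t$ consists of the same variables. By the law of large numbers, $T^{-1}\ln(\mu(V_\mu)/\nu(V_\mu))$ converges in probability to

- $R_i+\beta_i-g_i<0$ for a codeword;
- $c_i-\beta_i<0$ for the compression of a full block.

For a shortened block the second limit can only decrease, because the integrand defining $c_i$ is nonnegative.

Each step thus fails with vanishing probability, and the number of steps is bounded independently of $T$. Fixing a good realization of the arrays, pilots and $Q$-sequence gives a deterministic code. $\blacksquare$

**Proof of Theorem 1.** We first discard undecodable relays, as in [3, 5]. Let $B$ be an inclusion-maximal minimizer of $\Delta(\mathcal S)=F(\mathcal S)-R(\mathcal S)$. Since $\Delta(B)\le\Delta(\emptyset)=0$, condition (1) forces $R(B)=0$.

Put $D=[N]\setminus B$. By (7) and maximality, every nonempty $\mathcal S\subseteq D$ satisfies
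$$F_D(\mathcal S)-R(\mathcal S)=\Delta(B\cup\mathcal S)-\Delta(B)>0.$$
Apply Lemma 6 with $\rho_i=R_i+\delta$ for a sufficiently small $\delta>0$. Then apply Lemma 7. $\blacksquare$

## 5. Proof of Theorem 2

The erasure perturbation comes from [3], which credits El Gamal and Kim. For $\alpha\in[0,1]^n$, let $\hat Y_i^\alpha$ equal $\hat Y_i$ with probability $\alpha_i$, and a new erasure symbol otherwise. Write $R_\alpha$ and $J_\alpha$ for the resulting $R_{\rm S}$ and $J$.

Treat the source as node 0, with constant $\hat Y_0$. By (6) and (7),
$$\begin{aligned}f_\alpha(\mathcal S)&:=R_\alpha+J_\alpha(\mathcal S)\\
&=I(X,X_{\mathcal S};\hat Y^\alpha_{\mathcal S^c},Y|X_{\mathcal S^c})-I(Y_{\mathcal S};\hat Y^\alpha_{\mathcal S}|X,X_{\mathcal N},\hat Y^\alpha_{\mathcal S^c},Y).\end{aligned}$$
We need two facts.

1. If $i\in\mathcal S$, then $f_\alpha(\mathcal S)$ is affine in $\alpha_i$, with slope $-\lambda_i$, where
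$$\lambda_i=I(Y_i;\hat Y_i|X,X_{\mathcal N},\hat Y^\alpha_{\mathcal N\setminus\{i\}},Y)\ge0.$$
To see this, expand the subtracted term by the chain rule, taking $\hat Y_i^\alpha$ last.

2. The function $f_\alpha$ is submodular. Up to a constant and a modular function, it equals $H(X_{\mathcal S^c},\hat Y^\alpha_{\mathcal S^c}|Y)$. Minimizers of a submodular function are closed under intersection, so there is a smallest one.

**(a)** Choose $\delta>0$ with $R':=R_{\rm J}(P)-n\delta>R$. The set of $\alpha$ satisfying
$$\min_{\mathcal S}\,[f_\alpha(\mathcal S)-\delta\alpha(\mathcal S)]\ge R'\tag{10}$$
is compact and contains $(1,\dots,1)$. Choose a member minimizing $\sum_i\alpha_i$. Let $\mathcal S_0$ be the smallest minimizer of the submodular function in (10).

Suppose $\mathcal S_0\ne\emptyset$. Then $J_\alpha(\mathcal S_0)<\delta\alpha(\mathcal S_0)$. Some $i\in\mathcal S_0$ has $\alpha_i>0$, since otherwise the left side would be nonnegative and the right side zero.

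Decrease this $\alpha_i$ slightly. By fact 1, the expression in (10) does not decrease for sets containing $i$. Sets not containing $i$ are not minimizers, so they have slack. Thus (10) still holds, contradicting the choice of $\alpha$.

Hence $\mathcal S_0=\emptyset$, which means
$$R_\alpha\ge R',\qquad J_\alpha(\mathcal S)\ge\delta\alpha(\mathcal S)\quad\text{for all }\mathcal S.$$
The same argument with $\delta=0$ proves the equality (2), so that equality is unaffected by part (b).

For the erased distribution, $J_\alpha=F_{\mathcal N}$. Apply Lemma 6 to the relays alone, with $\rho_i=\delta\alpha_i$. Every relay then has positive surplus or is idle.

Shift the relay offsets into $[2,2n+2]$ and add the source with offset 0. In round 1, all relay steps concern times $\tau\ge1$, where no source codeword has yet been decoded. These steps therefore make no use of the source, and the relay surpluses are unchanged.

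On the source's block $[0,1)$, all relay inputs and compressions are known. Its surplus is $I(X;X_{\mathcal N},\hat Y^\alpha_{\mathcal N},Y)=R_\alpha>R$. Lemma 7, with $N=n+1$, completes the proof.

**(b)** Take one relay with $Y_1=X\in\{0,1\}^2$ and $Y=X_1\in\{0,1\}$. Use uniform inputs and $\hat Y_1=Y_1$. Then $R_{\rm J}=\ln2$, which is the capacity, but $J(\{1\})=-\ln2$.

Now assume $W>0$ and let $P$ maximize $R_{\rm J}$. Suppose the smallest minimizer $\mathcal S_0$ of $J$ is nonempty, so that $J(\mathcal S_0)<0$. Take $\alpha=(1,\dots,1)$. If $\lambda_i>0$ for some $i\in\mathcal S_0$, a small decrease of $\alpha_i$ raises $f_\alpha$ at every minimizer, and so raises $R_{\rm J}$. Hence $\lambda_i=0$ for all $i\in\mathcal S_0$.

Since $W>0$, the variable $Y_i$ has full support given any possible value of the conditioning variables in $\lambda_i$. So $\lambda_i=0$ implies that $p(\hat y_i|x_i,y_i)$ does not depend on $y_i$, for each $x_i$ of positive probability. The subtracted term in $J(\mathcal S_0)$ then vanishes. This gives $J(\mathcal S_0)\ge0$, a contradiction. $\blacksquare$

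## 6. Proof of Theorem 3

From now on $Q$ is written explicitly, and $Y$ denotes only the direct output in (4).

**(a)** Use the right side of (2) for the $k$-fold channel, keeping only the constraint $J(\mathcal N)\ge0$. Its positive term is at most $kr$. Absorb the relay inputs into $Q$ and put $U=\hat Y_{\mathcal N}$. The link outputs are then conditionally independent of everything else, so
$$R^{(k)}\le\bar R^{(k)}:=\frac1k\sup\{I(X^k;U,Y^k|Q):I(S^k;U|Y^k,Q)\le kr\}.\tag{11}$$
The supremum is over all $p(q)p(x^k|q)p(u|s^k,q)$. We prove the bound for $\bar R^{(k)}$.

Fix $Q=q$. A subscript 0 refers to the law with $\epsilon=0$ and the same kernel $p(u|s^k,q)$. Let $P_x$ be the law of $(U,Y^k)$ given $X^k=x$, and write $\psi_t=\psi(Y_t,S_t)$. Its likelihood ratio with respect to $P_0$ is
$$L_x=\mathbb E_0\Bigl[\prod_t(1+\epsilon x_t\psi_t)\Bigm|U,Y^k\Bigr]=1+\epsilon\,\Gamma_x+O(\epsilon^2),$$
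where
$$\Gamma_x=\mathbb E_0\Bigl[\sum_t x_t\psi_t\Bigm|U,Y^k\Bigr].$$
We have $|\Gamma_x|\le kM$, and the error constant depends only on $k$ and $M$. Expanding $D(P_x\|P_0)=\mathbb E_0[L_x\ln L_x-L_x+1]$ gives, uniformly in the kernel,
$$I(X^k;U,Y^k|Q=q)\le\max_xD(P_x\|P_0)=\frac{\epsilon^2}{2}\max_x\mathbb E_0\Gamma_x^2+O(\epsilon^3).\tag{12}$$

Put $\Xi=\sum_t x_t(\psi_t-\mathbb E_0[\psi_t|Y_t])$. By orthogonality,
$$\mathbb E_0\Gamma_x^2=k\sigma_0^2+\mathbb E_0\bigl[\mathbb E_0[\Xi|U,Y^k]^2\bigr].$$
Given $Y^k$, the variable $\Xi$ is a sum of $k$ independent centered terms, each with range of length at most $2M$. Hoeffding's lemma gives $\ln\mathbb E_0[e^{\lambda\Xi}|Y^k]\le\lambda^2kM^2/2$. The variational inequality for relative entropy then gives, for every real $\lambda$,
$$\lambda\,\mathbb E_0[\Xi|u,y^k]\le D\bigl(P_{0,S^k|u,y^k}\,\|\,P_{0,S^k|y^k}\bigr)+\lambda^2kM^2/2.$$
Optimize $\lambda$ for each $(u,y^k)$ and average. This yields
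$$\mathbb E_0\Gamma_x^2\le k\sigma_0^2+2kM^2\,I_0(S^k;U|Y^k,Q=q).\tag{13}$$

It remains to compare $I_0$ with the actual conditional information. Under either law,
$$I(S^k;U|Y^k,Q=q)=\min_\pi\mathbb E\,D\bigl(p(\cdot|S^k,q)\,\|\,\pi(\cdot|Y^k)\bigr),$$
where $\pi$ ranges over kernels from $Y^k$ to $U$. The actual law of $(S^k,Y^k)$ given $q$ is pointwise at least $(1-\epsilon M)^kW_0^{\otimes k}$. Since divergences are nonnegative, the constraint in (11) implies
$$I_0(S^k;U|Y^k,Q)\le(1-\epsilon M)^{-k}kr.$$
Average (12) and (13) over $q$ and divide by $k$. This proves (a).

**(b)** Assume $\sigma_1>0$, as otherwise there is nothing to prove. In the $m$-fold channel, let the source repeat one uniform sign $X$. Let relay $i$ compress its $m$ observations to their *type*, that is, their empirical distribution. Sending marginal types is a classical idea in zero-rate multiterminal estimation [17]; repetition makes it useful for channel coding.

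The type takes at most $(m+1)^{|\mathcal Y_i|-1}\le e^{mr_i}$ values. With capacity-achieving link inputs, it follows that $J(\mathcal S)\ge0$ for all $\mathcal S$.

Because $h$ is additive, the destination can compute
$$G=\sum_{t=1}^m h(Y_t,S_t)$$
from $Y^m$ and the types. Hence $mR^{(m)}\ge I(X;G)$.

The projection satisfies $\mathbb E_0h=0$ and $\mathbb E_0[h\psi]=\sigma_1^2$. Given $X$, the summands of $G$ are therefore independent with mean $\epsilon X\sigma_1^2$. Unconditionally, each pair $(Y_t,S_t)$ has law $W_0$. Thus
$$\mathbb E[XG]=m\epsilon\sigma_1^2,\qquad \mathbb EG^2=m\sigma_1^2+m(m-1)\epsilon^2\sigma_1^4.$$
Pinsker's inequality and Cauchy–Schwarz give
$$I(X;G)\ge\frac12\mathbb E\bigl[\mathbb E[X|G]^2\bigr]\ge\frac{(\mathbb E[XG])^2}{2\,\mathbb EG^2}
=\frac{m\epsilon^2\sigma_1^2}{2\bigl(1+(m-1)\epsilon^2\sigma_1^2\bigr)}.$$
This proves (b).

The same rate is achievable directly over noiseless links of rates $r_i$. The relays send the types, and the source uses an ordinary code for the memoryless channel $X\to G$.

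**(c)** Giving all relay observations to the destination shows that
$$C\le\max_{p(x)}I(X;Y,S)\le\max_xD(W_\epsilon(\cdot|x)\|W_0)=\frac{\epsilon^2}{2}\mathbb E_0\psi^2+O(\epsilon^3).$$
If $\psi$ is additive, then $\mathbb E_0\psi^2=\sigma_1^2$. Part (b), with any fixed admissible $m$, gives the matching lower bound. $\blacksquare$

## 7. Proof of Theorem 4

The channel (5) has the form (4) with
$$W_0(y,s)=\frac{1+ays}{4},\qquad \psi(y,s)=\frac{y}{1+ays}=\frac{y-as}{1-a^2}.$$
So $\psi$ is additive. Since $\mathbb E_0[S|Y]=aY$, we have $\mathbb E_0[\psi|Y]=Y$, and
$$\sigma_0^2=1,\qquad \sigma_1^2=\frac1{1-a^2},\qquad M=\frac1{1-a}.$$
Also, $U$ is independent of $X$ given $Q$. Comparing (3) and (11) gives $R_{\rm AH}=\bar R^{(1)}\ge R^*$.

**(a)** Take $m=1000$. Then $\ln(m+1)<7=mr$, so Theorem 3(b) gives
$$C\ge\frac{\epsilon^2}{2(1-a^2+m\epsilon^2)}=\frac{\epsilon^2}{2\cdot0.751}>1.33\,\frac{\epsilon^2}{2}.$$

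For the upper bound, take any distribution feasible in (3), and put $\theta=\mathbb E[S|U,Q]$. The channel outputs $S$ with probability $1/2$, outputs $X$ with probability $\epsilon$, and otherwise outputs a fair sign. Revealing which case occurred shows that $I(U;Y|Q)\le\frac12I(U;S|Q)$. By Pinsker's inequality,
$$r\ge I(S;U|Y,Q)=I(S;U|Q)-I(U;Y|Q)\ge\tfrac12I(S;U|Q)\ge\tfrac14\mathbb E\theta^2.\tag{14}$$

Given $(U,Q)$ and $X=x$, the sign $Y$ has mean $\theta/2+\epsilon x$. The divergence of a sign with mean $v$ from a fixed reference sign has second derivative $1/(1-v^2)$ in $v$. Take the reference mean to be $\theta/2$. Taylor's theorem gives
$$I(X;Y|U=u,Q=q)\le\frac{\epsilon^2}{2(1-w)},\qquad w=(|\theta|/2+\epsilon)^2.$$
Here $w\le\theta^2/4+0.0011\le0.2511$, so $1/(1-w)\le1+1.34w$. Averaging and using (14),
$$I(X;Y|U,Q)\le\frac{\epsilon^2}{2}\bigl(1+1.34(0.007+0.0011)\bigr)<1.011\,\frac{\epsilon^2}{2}.$$

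**(b)** Choose $a$ with $1/(1-a^2)>2\kappa$, and then $r>0$ with $2M^2kr\le1$. The proof of Theorem 3(a) gives
$$\limsup_{\epsilon\to0}2\bar R^{(j)}/\epsilon^2\le2\qquad(1\le j\le k).$$
Theorem 3(c) gives $2C/\epsilon^2\to1/(1-a^2)>2\kappa$. Every sufficiently small $\epsilon$ therefore works. $\blacksquare$

## 8. Scope

Theorems 1 and 2 concern one destination, because the offsets are tuned to it. The unbounded gap in Theorem 4 is multiplicative and occurs at low rates. A single-letter capacity formula for the general Ahlswede–Han problem is not obtained here. Theorem 4 shows that neither (3) nor any fixed finite-letter extension of it can be that formula.
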